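# The sharp number of measurements for a benign landscape under a random deep generative prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hand and Voroninski proved that compressed sensing with an expansive random ReLU generator has a benign least-squares landscape. For latent dimension $k$ and depth $d$, we prove this with $m\ge Ckd^4\log d$ measurements, for any widths that are all at least $Ckd^5\log d$. No relation between the widths is needed, and $m$ does not depend on the widths or on the signal dimension. We also prove that $kd^4\log d$ is the optimal order: with a sufficiently small constant multiple of this many measurements, spurious local minima appear.

## 1. Setting and results

Let $k,d\ge2$ and $n_0=k$. Let $W_i\in\mathbb R^{n_i\times n_{i-1}}$ have $N(0,2/n_i)$ entries and let $A\in\mathbb R^{m\times n_d}$ have $N(0,1/m)$ entries, all independent. Put
$$G(x)=\operatorname{relu}(W_d\cdots\operatorname{relu}(W_1x)),\qquad f(x)=\tfrac12\|AG(x)-AG(x_0)\|^2 .$$
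Using variance $1/n_i$, as in [HV], only multiplies $f$ by $2^{-d}$. Define
$$g(\theta)=\arccos\frac{(\pi-\theta)\cos\theta+\sin\theta}{\pi},\qquad g_i=g^{\circ i},\qquad \rho_d=\cos g_d(\pi).$$
This is the $\rho_d$ of [HV], since both sequences satisfy the same recursion with $\rho_1=0$.

### Previous results

Hand and Voroninski [HV] showed that $f$ has a descent direction outside small balls around $x_0$ and $-\rho_dx_0$. Under similar hypotheses, Huang, Hand, Heckel and Voroninski [HHHV] proved that a modified gradient method converges to $x_0$. Daskalakis, Rohatgi and Zampetakis [DRZ] removed the logarithm from the expansion condition. Joshi, Li, Plan and Yilmaz [JLPY] allowed contractive layers, using a different algorithm and requirements exponential in the depth. Cocola [Co] extended the analysis of [HHHV] to non-expansive networks of polynomial width. His are the weakest hypotheses I know for this objective. I quote this literature from memory.

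| | Width $n_i$ at least | Measurements $m$ at least |
|---|---|---|
| [HV], [HHHV] | $P\,n_{i-1}\log n_{i-1}$ | $P\,kd\sum_j\log n_j$ |
| [DRZ] | $P\,n_{i-1}$ | $P\,kd\sum_j\log n_j$ |
| [Co] | $P\,k\sum_{j<i}\log(en_j/k)$ | $P\,k\sum_j\log(en_j/k)$ |
| **This paper** | $Ckd^5\log d$ | $Ckd^4\log d$ **(optimal)** |

Here $C$ is absolute, whereas $P$ is a polynomial in the reciprocal of an accuracy parameter. That parameter must itself be polynomially small in $d$; already in [HV] it is $O(d^{-32})$.

### New results

**Theorem 1.** There are absolute constants $\epsilon_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_0$ and $K\ge k\log(d/\epsilon)$, and assume
$$\text{(W)}\quad \min_{1\le i\le d}n_i\ge\epsilon^{-2}d^5K,\qquad\qquad \text{(M)}\quad m\ge\epsilon^{-2}d^4K .$$
With probability at least $1-2e^{-K}$, the following hold simultaneously for all $x_0\ne0$.

1. At every $x\notin\{0,x_0\}\cup B(-\rho_dx_0,\,C\sqrt\epsilon\,\|x_0\|)$, some one-sided directional derivative of $f$ is negative, and the Clarke subdifferential of $f$ does not contain $0$.
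2. $D_vf(0)\le-\|x_0\|/4$ for every unit vector $v$.

For $A=I$, the same conclusions hold under (W) alone.

**Theorem 2.** There are absolute constants $d_0,c,C>0$ with the following property. Let $d\ge d_0$, assume (W) for some $\epsilon,K$ as above, and let
$$Ck\le m\le c\,kd^4\log d .$$
Fix $x_0\neq0$. With probability at least $1-C\exp(-c\min\{m,k\log d\})$, the function $f$ has a local minimizer $x$ with $f(x)>0$ and $\angle(x,x_0)\in[\pi/4,3\pi/4]$.

To my knowledge, the width-independent hypotheses, the depth exponents and the matching lower bound are all new.

As in [Co] and [JLPY], the layers are independent here, which the expansive results [HV, DRZ] do not require. Both theorems concern the noiseless landscape, as does the main theorem of [HV]. I do not claim that the exponent $5$ in (W) is optimal.

**Method.** Earlier landscape proofs take a union bound over the linear pieces of $G$, which introduces logarithms of the widths. We instead propagate the Gaussian width of sets of Jacobian differences through the network. We then study the output angle directly. Away from $\pm x_0$ its slope has order $d^{-2}$, and the measurements perturb this slope by order $\sqrt{k\log d/m}$. Comparing these two quantities gives the threshold.

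**Borrowed ideas.** The map $g$ goes back to Cho and Saul. The row-sign symmetrization in Section 3 appears in work of Hanin and Nica. Counting sign changes through small margins is standard for hyperplane tessellations (Plan–Vershynin, Dirksen–Mendelson). Buchanan, Gilboa and Wright used martingales to control angles in deep networks.

## 2. Preliminaries

The constants in $c,C,O(\cdot),\asymp$ are absolute, and $\epsilon_0$ is taken sufficiently small in terms of them. Write $S=S^{k-1}$ and $\hat x=x/\|x\|$. The sphere $S$ has a $t$-net of size at most $(3/t)^k$ for $t\le1$. Set
$$\lambda=\epsilon d^{-5/2},\qquad \eta=\sqrt d\,\lambda=\epsilon d^{-2},\qquad\delta=\lambda^6,\qquad\Lambda=\log(1/\lambda).$$
Then (W) says $n_i\ge K/\lambda^2$ and (M) says $m\ge K/\eta^2$. Also
$$k\le K,\qquad k\Lambda\le3K,\qquad d/\epsilon\le e^K,\qquad d^2\lambda\le\epsilon .$$

Let $G_i$ be the network formed by the first $i$ layers, with $G_0(x)=x$. Define
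$$D_i(x)=\operatorname{diag}(W_iG_{i-1}(x)>0),\qquad J_0=I,\qquad J_i(x)=D_i(x)W_iJ_{i-1}(x).$$
Put $G_{d+1}=AG$ and $J_{d+1}=AJ_d$. Then $G_i(x)=J_i(x)x$, and $J_i$ is invariant under positive scaling of $x$.

The activation patterns partition $\mathbb R^k$ into finitely many convex cones. The union $\Omega$ of their interiors has full measure, and $J_i$ is the Jacobian of $G_i$ on $\Omega$.

### Gaussian tools

For a bounded set $T$, let $r(T)=\sup_{u\in T}\|u\|$ and $w(T)=\mathbb E\sup_{u\in T}\langle\gamma,u\rangle$, where $\gamma$ is standard Gaussian. The width $w$ is invariant under isometries and additive under Minkowski sums. Let $\Gamma$ be a standard Gaussian matrix with $N$ rows.

* **(G1)** If $T$ is an $L$-Lipschitz image of a subset of a ball of radius $\varrho$ in $\mathbb R^k$, then $w(T)\le L\varrho\sqrt k$.
* **(G2)** $w(\bigcup_{j\le M}T_j)\le\max_jw(T_j)+\sqrt{2\log M}\,\max_jr(T_j)$.
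* **(G3)** If $T$ consists of unit vectors, then with probability at least $1-2e^{-t}$,
$$\sup_{u\in T}\big|\|\Gamma u\|-\sqrt N\big|\le w(T)+\sqrt{2t}+1.$$
* **(G4)** With probability at least $1-2e^{-t}$,
$$r(\Gamma T)\le(\sqrt N+\sqrt{2t})\,r(T)+w(T),\qquad w(\Gamma T)\le\sqrt N\,w(T)+\sqrt{2t}\,r(T).$$

All but the last inequality are standard consequences of Gaussian concentration and the Sudakov–Fernique, Gordon and Chevet inequalities [V]. For the last, $\Gamma^{\mathsf T}\gamma$ is distributed as $\|\gamma\|$ times an independent standard Gaussian vector, so $\mathbb E\,w(\Gamma T)\le\sqrt N\,w(T)$. Moreover,
$$|w(\Gamma T)-w(\Gamma'T)|\le r(T)\,\mathbb E\|(\Gamma-\Gamma')^{\mathsf T}\gamma\|\le r(T)\|\Gamma-\Gamma'\|_F,$$
so Gaussian concentration applies.

### The angle map

**Lemma 3.** The function $g$ is smooth on $[0,\pi]$ and has range $[0,\pi/2]$. It satisfies $0\le g'\le1$, with $g'>0$ on $[0,\pi)$. For $\theta\in(0,\pi]$,
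$$\frac1{g(\theta)}-\frac1\theta\asymp1,\qquad \frac1{g_d(\theta)}=\frac1\theta+\frac d{3\pi}+O(\log d),\qquad g_d'(\theta)\asymp\frac{(\pi-\theta)^2}{(1+d\theta)^2}.$$

*Proof.* We have $4\sin^2(g/2)=\theta^2\big(1-\frac{2\theta}{3\pi}+O(\theta^2)\big)$, and the bracket is analytic. Hence $g$ is smooth at $0$, with $g(\theta)=\theta-\frac{\theta^2}{3\pi}+O(\theta^3)$. For $\theta>0$, smoothness is clear and
$$g'(\theta)=\frac{(\pi-\theta)\sin\theta}{\pi\sin g(\theta)}.\tag{1}$$
The complex number $(1-\theta/\pi)e^{\mathrm i\theta}+(\sin\theta)/\pi$ has modulus less than $1$ and real part $\cos g$. Its imaginary part is therefore less than $\sin g$, which says $g'(\theta)<1$.

It follows that $1/g(\theta)-1/\theta$ is positive and continuous, and it equals $1/(3\pi)+O(\theta)$. This gives the first estimate, and shows that $\theta_i=g_i(\theta)$ satisfies $1/\theta_i\asymp1/\theta+i$. Summing over $i<d$ gives the second estimate.

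Finally let $\phi(t)=g'(t)t^2/g(t)^2$. Then $\phi(t)\asymp(\pi-t)^2$ on $[0,\pi]$, and $|\log\phi(t)|\le Ct^2$ on $[0,\pi/2]$. The third estimate follows from
$$g_d'(\theta)=(\theta_d/\theta)^2\prod_{i=0}^{d-1}\phi(\theta_i),\qquad \sum_{i\ge1}\theta_i^2\le C.\qquad\blacksquare$$

## 3. Stability of the Jacobian

The first lemma controls the neurons that switch between nearby inputs. Its bounds do not deteriorate as the layer gets wider.

**Lemma 4.** Let $a:S\to\mathbb R^p$ be $2$-Lipschitz with $\|a(x)\|\ge1/2$. Let $T\subset\mathbb R^p$ satisfy $r(T)\le2$ and $w(T)\le12\sqrt K$. Let $W=\sqrt{2/n}\,\Gamma$, where $\Gamma$ is an $n\times p$ standard Gaussian matrix and $n\ge K/\lambda^2$. Put $D(x)=\operatorname{diag}(Wa(x)>0)$ and
$$\Phi=\{(D(x)-D(x'))Wu:\ x,x'\in S,\ \|x-x'\|\le2\delta,\ u\in T\}.$$
With probability at least $1-Ce^{-9K}$, we have $r(\Phi)\le C\lambda$ and $w(\Phi)\le C\lambda\sqrt K$.

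*Proof.* Put $\lambda_\ell=2^{-\ell}\lambda$. Let $L\ge0$ be the largest integer with $n\lambda_L^2\ge K$, so that $n\lambda_L^2<4K$. For $0\le\ell\le L$, choose a $\lambda_\ell^6$-net $\mathcal N_\ell$ of $S$ with
$$|\mathcal N_\ell|\le\lambda_\ell^{-7k}\le e^{CK(1+\ell)},$$
and set $s_\ell=30n\lambda_\ell^2/\Lambda$. Note that $s_\ell\ge7k+9K/\Lambda$.

*Step 1: few neurons switch.* Fix $z\in\mathcal N_\ell$. The coordinates of $\Gamma a(z)$ are independent, and each has modulus at most $\lambda_\ell^4$ with probability at most $2\lambda_\ell^4$. The probability that at least $s_\ell$ of them do so is at most
$$(2en\lambda_\ell^4/s_\ell)^{s_\ell}\le\lambda_\ell^{s_\ell}.$$
Summed over $z$ and $\ell$, this is at most $\sum_\ell\lambda_\ell^{9K/\Lambda}\le2e^{-9K}$.

Next apply (G1), and (G4) with $t=n$. For all $\ell$ and all $z\in\mathcal N_\ell$ they give
$$\sup_{\|x-z\|\le3\lambda_\ell^6}\|\Gamma(a(x)-a(z))\|\le C\sqrt n\,\lambda_\ell^6 .$$
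The total failure probability is at most $4(n/K)^{7K/2}e^{-n}\le e^{-9K}$, because $n/K$ is large. Each of these vectors has at most $Cn\lambda_\ell^4\le s_\ell$ coordinates of modulus greater than $\lambda_\ell^4$.

A neuron can switch only if its value at $z$ is small or its increment is large. Hence
$$\operatorname{rank}(D(x)-D(z))\le2s_\ell\qquad\text{for } z\in\mathcal N_\ell,\ \|x-z\|\le3\lambda_\ell^6.\tag{2}$$

*Step 2: small sets of rows contribute little.* For every nonempty $I\subset[n]$, apply (G4) to the row submatrix $\Gamma_I$, with $s=|I|$ and $t=2s\log(en/s)+9K$. The total failure probability is at most $Ce^{-9K}$. If $s\le4s_\ell$, then $t\le Cn\lambda_\ell^2(1+\ell)$. Thus
$$r(W_IT)\le C\lambda_\ell\sqrt{1+\ell},\qquad w(W_IT)\le C\lambda_\ell\sqrt{(1+\ell)K}\qquad\text{for }|I|\le4s_\ell.\tag{3}$$

*Step 3: chaining.* If $\|x-x'\|\le2\delta$, some $z_0\in\mathcal N_0$ lies within $3\delta$ of both points. Therefore $\Phi\subset\Psi-\Psi$, where
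$$\Psi=\{(D(x)-D(z_0))Wu:\ z_0\in\mathcal N_0,\ \|x-z_0\|\le3\delta,\ u\in T\}.$$
For $1\le\ell\le L$, let $z_\ell\in\mathcal N_\ell$ be nearest to $x$. Write $D(x)-D(z_0)=\sum_{\ell=0}^L\Delta_\ell$, where
$$\Delta_\ell=D(z_{\ell+1})-D(z_\ell)\quad(\ell<L),\qquad\Delta_L=D(x)-D(z_L).$$
By (2), the diagonal matrix $\Delta_\ell$ has at most $4s_\ell$ nonzero entries, each equal to $\pm1$.

As $x$ and $z_0$ vary, $\Delta_\ell$ takes at most $e^{CK(1+\ell)}$ values. For $\ell<L$, this follows by counting pairs of net points. For $\ell=L$, we count all such sparse matrices. There are at most $(2en/(4s_L))^{4s_L}\le e^{CK(1+L)}$ of them, because $n\lambda_L^2<4K$.

By (3) and (G2), the set of all vectors $\Delta_\ell Wu$ has radius at most $C\lambda_\ell\sqrt{1+\ell}$ and width at most $C\lambda_\ell(1+\ell)\sqrt K$. Summing over $\ell$ proves the lemma. ∎

**Proposition 5.** Assume (W) and (M). With probability at least $1-e^{-K}$, for all $i\le d+1$ and all $x,x',v\in S$,
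$$\big|\|J_i(x)v\|-1\big|\le Cd\lambda,\qquad\qquad \|J_i(x)-J_i(x')\|\le C\eta\quad\text{if }\|x-x'\|\le\delta .$$
The assertion for $i\le d$ needs only (W).

*Proof.* Fix a $\delta$-net $\mathcal N$ of $S$ of size at most $e^{21K}$. For $z\in\mathcal N$ define
$$E_i(z)=\{(J_i(x)-J_i(z))v:\ x,v\in S,\ \|x-z\|\le2\delta\},$$
and put
$$r_i=\max_z r(E_i(z)),\qquad \omega_i=K^{-1/2}\max_z w(E_i(z)).$$
Call layer $i$ *good* if $r_i,\omega_i\le1/4$ and all singular values of $J_i(z)$ lie in $[3/4,5/4]$ for all $z\in\mathcal N$. Layer $0$ is good, with $r_0=\omega_0=0$.

Condition on the first $i<d$ layers, and suppose layer $i$ is good. Write $W=W_{i+1}$, $D=D_{i+1}$ and $n=n_{i+1}$.

*The switching part.* By goodness, $G_i$ is $2$-Lipschitz and $\|G_i\|\ge1/2$ on $S$. The set
$$T=\{J_i(x)v:x,v\in S\}\subset\bigcup_{z\in\mathcal N}\big(J_i(z)S+E_i(z)\big)$$
has $r(T)\le3/2$, and $w(T)\le12\sqrt K$ by (G1) and (G2). So Lemma 4 applies with $a=G_i$.

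*The frozen part.* Fix $z\in\mathcal N$, and multiply the rows of $W$ by independent random signs. The resulting matrix has the law of $W$ and is independent of $D(z)$. Thus, up to row signs and zero rows, $D(z)W$ equals $\sqrt{2/n}\,\Gamma$, where $\Gamma$ has $N\sim\mathrm{Bin}(n,1/2)$ rows and is standard Gaussian given $N$. Row signs and zero rows affect neither norms nor widths.

Apply Hoeffding's inequality to $N$, and then (G3) and (G4), all with $t=30K$. With probability at least $1-Ce^{-9K}$, for every $z\in\mathcal N$ and $v\in S$,
$$\begin{aligned}
\|J_{i+1}(z)v\|&=(1+O(\lambda))\|J_i(z)v\|,\\
r(D(z)WE_i(z))&\le r_i+C\lambda(r_i+\omega_i),\\
K^{-1/2}w(D(z)WE_i(z))&\le\omega_i+C\lambda(r_i+\omega_i).
\end{aligned}\tag{4}$$

*Combining the parts.* With $u=J_i(x)v$ and $u'=J_i(z)v$, an element of $E_{i+1}(z)$ has the form
$$D(x)Wu-D(z)Wu'=D(z)W(u-u')+(D(x)-D(z))Wu .$$
Thus $E_{i+1}(z)\subset D(z)WE_i(z)+\Phi$, and
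$$r_{i+1}\le r_i+C\lambda,\qquad\omega_{i+1}\le\omega_i+C\lambda.\tag{5}$$

The radius also obeys a sharper bound. On coordinates where $D(x)$ and $D(z)$ agree, the element equals $D(z)W(u-u')$. On any other coordinate $j$, its modulus is $|(Wu)_j|$ or $|(Wu')_j|$. These other coordinates contribute at most $2r(\Phi)^2$ to the squared norm. Hence
$$r_{i+1}^2\le r_i^2+C\lambda(r_i+\omega_i)^2+C\lambda^2.\tag{6}$$

The constants in (4)–(6) do not depend on $i$. As long as these estimates hold, we have $r_i,\omega_i\le Ci\lambda$, and the singular values at net points are $1+O(i\lambda)$. Since $d\lambda\le\epsilon_0$, the next layer is again good and the induction continues. Because $d^2\lambda\le1$, inequality (6) now gives $r_{i+1}^2\le r_i^2+C\lambda^2$. Therefore $r_i\le C\eta$ for all $i\le d$.

Finally apply (G3) and (G4) to $A$, with $t=30K$. The singular values at net points change by a factor $1+O(\eta)$, and $r_{d+1}\le r_d+C\eta(r_d+\omega_d)\le C\eta$.

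Any two points at distance at most $\delta$ lie within $2\delta$ of a common net point, so both assertions follow. The total failure probability is at most $C(d+1)e^{-9K}\le e^{-K}$. ∎

## 4. The output angle and its gradient

For $x,y\in S$, let $\Theta_i(x,y)=\angle(G_i(x),G_i(y))$. When $0<\Theta_i<\pi$, define the unit vector $u_i(x,y)\perp G_i(x)$ by
$$\widehat{G_i(y)}=\cos\Theta_i\,\widehat{G_i(x)}+\sin\Theta_i\,u_i(x,y),$$
and set
$$V_i(x,y)=\frac{J_i(x)^{\mathsf T}u_i(x,y)}{\|G_i(x)\|}.$$
For $x\in\Omega$, we have $\nabla_x\Theta_i=-V_i$.

**Proposition 6.** Assume (W) and (M). With probability at least $1-2e^{-K}$, the conclusions of Proposition 5 hold together with the following. For $j\in\{d,d+1\}$, all $x,y\in S$, and $\theta=\angle(x,y)$,
$$|\Theta_j(x,y)-g_d(\theta)|\le Cd\lambda.\tag{7}$$
If $\theta\in[\delta/4,\pi-\delta/4]$, then $0<\Theta_j<\pi$ and
$$\|V_j(x,y)-\kappa\,u_0(x,y)\|\le C\eta\quad\text{for some }\ \kappa\asymp\frac{(\pi-\theta)^2}{(1+d\theta)^2}.\tag{8}$$
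The assertions about the first $d$ layers need only (W).

*Proof.* First fix $x,y,v\in S$ with $0<\theta<\pi$. Let $v_i$ be the projection of $J_i(x)v/\|G_i(x)\|$ onto $G_i(x)^\perp$, and put
$$\sigma_i=\langle u_i,v_i\rangle=\langle V_i,v\rangle.$$
Call step $i$ *regular* if $G_i(x),G_i(y)$ are linearly independent and $\|J_i(x)v\|\le2\|G_i(x)\|$. Regularity depends only on the first $i$ layers. Its second requirement always holds on the event of Proposition 5.

*Step 1: one layer.* Condition on the first $i<d$ layers, and suppose step $i$ is regular. Write $a=\widehat{G_i(x)}$, $b=\widehat{G_i(y)}$, $W=W_{i+1}$ and $\varphi=g(\Theta_i)$. Define
$$p=\operatorname{relu}(Wa),\qquad q=\frac{\operatorname{relu}(Wb)-\cos\varphi\;p}{\sin\varphi},\qquad h=D_{i+1}(x)Wv_i .$$
We use the standard Gaussian integral (the formula for $Q_{x,y}$ in [HV])
$$\mathbb E\,W^{\mathsf T}\operatorname{diag}(Wa>0)\operatorname{relu}(Wb)=\frac{\pi-\Theta_i}{\pi}\,b+\frac{\sin\Theta_i}{\pi}\,a .$$
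Together with its special case $b=a$ and with (1), it gives
$$\mathbb E\|p\|^2=\mathbb E\|q\|^2=1,\qquad\mathbb E\langle p,q\rangle=\mathbb E\langle p,h\rangle=0,\qquad\mathbb E\langle h,q\rangle=g'(\Theta_i)\sigma_i.\tag{9}$$

The coordinates of $\sqrt{n_{i+1}}\,(p,q,h)$ form i.i.d. triples whose sub-Gaussian norms are bounded by an absolute constant. For $q$, this follows from
$$|q_l|\le\frac{|(W(b-a))_l|+(1-\cos\varphi)|(Wa)_l|}{\sin\varphi},$$
because $\|b-a\|\le\Theta_i$, $1-\cos\varphi\le\Theta_i$ and $\sin\varphi\ge c\Theta_i$. By Bernstein's inequality, all five quantities in (9) are within $C\lambda$ of their means, except with probability $Ce^{-120K}$.

On that event, $u_{i+1}$ is the normalized projection of $q$ onto $p^\perp$. In the frame $(\hat p,u_{i+1})$, the vector $\operatorname{relu}(Wb)/\|p\|$ has coordinates $(\cos\varphi,\sin\varphi)+O(\lambda\sin\varphi)$. Hence
$$\Theta_{i+1}=(1+O(\lambda))\,g(\Theta_i).\tag{10}$$
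In particular, linear independence persists.

Next, $J_{i+1}(x)v/\|G_{i+1}(x)\|$ equals $h/\|p\|$ plus a multiple of $p$. Taylor expansion around the means (9) therefore gives
$$\sigma_{i+1}=\frac{\langle h,q\rangle-\langle h,p\rangle\langle p,q\rangle/\|p\|^2}{\sqrt{\|p\|^2\|q\|^2-\langle p,q\rangle^2}}=g'(\Theta_i)\sigma_i+\xi_i+O(\lambda^2),\tag{11}$$
where
$$\xi_i=\langle h,q\rangle-\tfrac12g'(\Theta_i)\sigma_i\big(\|p\|^2+\|q\|^2\big).$$

*Step 2: summing the errors.* Define $\xi_i$ by this formula whenever step $i$ is regular, and set $\xi_i=0$ otherwise. Conditionally on the first $i$ layers, $\xi_i$ is an average of $n_{i+1}$ independent centered variables of bounded sub-exponential norm. Thus
$$\mathbb E[e^{\mu\xi_i}\mid W_1,\dots,W_i]\le e^{C\mu^2\lambda^2/K}\qquad\text{for }|\mu|\le cK/\lambda^2 .$$
Iterate this with $\mu=\pm K/\eta$ and apply Markov's inequality. Except with probability $2de^{-120K}$,
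$$\max_{l<d}\Big|\sum_{i\le l}\xi_i\Big|\le C\eta.\tag{12}$$

Now work on the event of Proposition 5, outside the exceptional events above. By induction, every step is regular. Unrolling (11) gives
$$\sigma_d=\kappa\sigma_0+\sum_{i<d}\beta_i\xi_i+O(d\lambda^2),\qquad\kappa=\prod_{i<d}g'(\Theta_i),\quad\beta_i=\prod_{i<l<d}g'(\Theta_l).$$
The weights $\beta_i$ depend on later layers, but they are nondecreasing in $i$ and lie in $[0,1]$. Summation by parts and (12) thus give, pathwise,
$$\sigma_d=\kappa\langle u_0,v\rangle+O(\eta).\tag{13}$$

Since $g$ is $1$-Lipschitz, (10) gives $|\Theta_i-g_i(\theta)|\le Ci\lambda$. For $i\ge1$, both angles lie in $[0,2]$, where $\log g'$ is Lipschitz. For $i=0$ they are equal. Consequently
$$\kappa=g_d'(\theta)\,e^{O(d^2\lambda)},$$
which has the order claimed in (8), by Lemma 3. Note that $\kappa$ does not depend on $v$.

Lemma 3 and (10) also give $1/\Theta_{i+1}\le(1+C\lambda)(1/\Theta_i+C)$. Hence
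$$1/\Theta_d\le C(1/\theta+d).\tag{14}$$

*Step 3: the measurements.* Repeat Step 1 with
$$p=A\widehat{G_d(x)},\qquad q=Au_d,\qquad h=Av_d,\qquad\varphi=\Theta_d.$$
Now (9) holds with $g$ replaced by the identity, and the deviations are $O(\eta)$. Except with probability $Ce^{-120K}$, we obtain
$$\Theta_{d+1}=(1+O(\eta))\Theta_d,\qquad\sigma_{d+1}=\sigma_d+O(\eta).$$

*Step 4: uniformity.* Take a $\delta^2$-net of $S$ of size at most $e^{39K}$. Apply Steps 1–3 to all net triples $(x,y,v)$ with $0<\theta<\pi$. The added failure probability is at most $Cde^{-3K}\le e^{-K}$. Taking the maximum over net vectors $v$ in (13), and using Step 3, we obtain (7) and (8) for these net pairs.

Now let $(x,y)$ be any pair with angle in $[\delta/4,\pi-\delta/4]$. The nearest net pair has angle in $[\delta/8,\pi-\delta/8]$. By (14) and Step 3, its output angles lie in $[c\delta,2]$. By Proposition 5, the maps $G_j$ and $\widehat{G_j}$ are $C$-Lipschitz on $S$. Passing from the net pair to $(x,y)$ therefore changes

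* $\Theta_j$ and $\|G_j(x)\|$ by $O(\delta^2)$;
* $u_0$ and $u_j$ by $O(\delta^2/\delta)=O(\delta)$;
* $J_j(x)$ by $O(\eta)$;
* $(\pi-\theta)^2/(1+d\theta)^2$ by a bounded factor.

This proves (7) and (8) for such pairs. Every remaining pair is within $O(\delta)$ of such a pair, so (7) extends to all pairs by Lipschitz continuity. ∎

## 5. Proof of Theorem 1

Work on the event of Proposition 6. Write $F,J,\Theta,u,V$ for the objects $G_j,J_j,\Theta_j,u_j,V_j$ with $j=d+1$, or with $j=d$ if $A=I$. By homogeneity, assume $\|x_0\|=1$. On $\Omega$,
$$\nabla f(x)=J(x)^{\mathsf T}(F(x)-F(x_0)).$$

For a unit vector $v$, we have $D_vf(0)=-\langle F(v),F(x_0)\rangle$. Since $\cos g_d(\theta)\ge\cos g_2(\pi)=1/\pi$, Proposition 5 and (7) give $D_vf(0)\le-1/\pi+C\epsilon\le-1/4$. This proves part 2.

For part 1, fix $x\notin\{0,x_0\}$ and put $\theta=\angle(x,x_0)$. We show that either $x$ lies in the exceptional ball, or there is a vector $v$ with
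$$\limsup_{x'\to x,\ x'\in\Omega}\langle\nabla f(x'),v\rangle<0.\tag{15}$$
Since $f$ is locally Lipschitz and $\Omega$ has full measure, (15) implies that $D_vf(x)<0$ and that $0$ is not in the Clarke subdifferential. Define
$$Q(x)=\langle F(x),F(x)-F(x_0)\rangle .$$

**Case 1: $Q(x)\ne0$.** We have $J(x')x'=F(x')$, and $J$ is bounded. Hence $\langle\nabla f(x'),x\rangle\to Q(x)$ as $x'\to x$, and one of $v=\pm x$ satisfies (15).

**Case 2: $\theta<\delta/2$.** On the open convex cone $\{\angle(\cdot,x_0)<\delta/2\}$, Proposition 5 gives $\|J-J(x_0)\|\le C\eta$. So on this cone
$$F(x')-F(x_0)=J(x_0)(x'-x_0)+O(\eta\|x'-x_0\|).$$
Since $J(x_0)^{\mathsf T}J(x_0)=I+O(\epsilon)$, it follows that
$$\nabla f(x')=x'-x_0+O(\epsilon\|x'-x_0\|).$$
Thus $v=x_0-x$ satisfies (15).

**Case 3: $Q(x)=0$ and $\delta/2\le\theta\le\pi-C_1\sqrt\epsilon$,** where $C_1$ is a large absolute constant. Decompose the residual as
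$$F(x')-F(x_0)=\frac{Q(x')}{\|F(x')\|^2}F(x')-\|F(x_0)\|\sin\Theta(\hat x',x_0)\,u(\hat x',x_0).$$
The first term tends to $0$ as $x'\to x$. With $v=u_0(\hat x,x_0)$, we get
$$\langle\nabla f(x'),v\rangle=-\|F(x_0)\|\,\|F(\hat x)\|\sin\Theta(\hat x,x_0)\,\langle V(\hat x',x_0),v\rangle+o(1).$$
The sine is positive by Proposition 6. By (8), for $x'$ near $x$,
$$\langle V(\hat x',x_0),v\rangle\ge cC_1^2\epsilon d^{-2}-C\eta=(cC_1^2-C)\eta\ge\eta ,$$
provided $C_1$ is large enough. So (15) holds.

**Case 4: $Q(x)=0$ and $\theta>\pi-C_1\sqrt\epsilon$.** Here $\|F(x)\|=\|F(x_0)\|\cos\Theta(\hat x,x_0)$. Proposition 5 and (7) give
$$\|x\|=\cos g_d(\theta)+O(\epsilon)=\rho_d+O(\sqrt\epsilon).$$
Also $\|\hat x+x_0\|\le C_1\sqrt\epsilon$. Hence $\|x+\rho_dx_0\|\le C\sqrt\epsilon$, so $x$ lies in the exceptional ball. ∎

## 6. Proof of Theorem 2

Assume $\|x_0\|=1$. We will find a spherical cap on which the measured angle $\Theta_{d+1}(\cdot,x_0)$ is smaller at the center than anywhere on the boundary.

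Condition on a network for which Propositions 5 and 6 hold up to layer $d$. This event has probability at least $1-2e^{-K}$, and only $A$ remains random.

Let $R$ be a large absolute constant, and then take $d_0$ large in terms of $R$. In Steps 1–4, the constants in $C$ and $O(\cdot)$ do not depend on $R$. Put
$$\varrho=R/d,\qquad M=\Big\lfloor\exp\min\Big\{\frac m{R^2},\frac{k\log d}4\Big\}\Big\rfloor,\qquad H=\sqrt{\log M}.$$
If $2R^6k\le m\le kd^4\log d/(8R^4)$ and $d\ge d_0$, then $H^2$ is at least half the displayed minimum, and
$$R\sqrt k\le\frac HR,\qquad H\le\frac{\sqrt m}R,\qquad\frac R{d^2}\le\frac H{R\sqrt m}.\tag{16}$$

### Step 1: geometry of the range

Choose a set $Z\subset S$ of $M$ points with pairwise angles at least $3\varrho$, all making an angle in $[\pi/3,2\pi/3]$ with $x_0$. To see that this is possible, note that this band contains a cap of angular radius $\pi/6$. That cap projects onto a $(k-1)$-dimensional ball of radius $1/2$, so it contains a $3\varrho$-separated set of size at least $(6\varrho)^{-(k-1)}\ge d^{k/4}$.

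For $z\in Z$, let $U_z$ be the closed cap of angular radius $\varrho$ around $z$. All these caps lie in
$$\mathcal B=\{x\in S:\ \pi/4\le\angle(x,x_0)\le3\pi/4\}.$$

By Lemma 3, (7) and $d\lambda\le d^{-3/2}$,
$$\Theta_d(x,x')=\frac{3\pi}d\big(1+O(1/R)\big)\qquad\text{whenever }\angle(x,x')\ge\varrho.\tag{17}$$
Put $y=\widehat{G(x_0)}$ and $\vartheta(x)=\Theta_d(x,x_0)$. For $x\in\mathcal B\cup\{-x_0\}$, write
$$\widehat{G(x)}=\cos\vartheta(x)\,y+\sin\vartheta(x)\,u(x),$$
where $u(x)\perp y$ is a unit vector. For two such points at angle at least $\varrho$, (17) gives
$$\langle u(x),u(x')\rangle=\frac{\cos\Theta_d(x,x')-\cos\vartheta(x)\cos\vartheta(x')}{\sin\vartheta(x)\sin\vartheta(x')}=\frac12+O(1/R).$$

Let $u_*=u(-x_0)$. For $x\in\mathcal B$, decompose $u(x)=\alpha(x)u_*+\psi(x)$ with $\psi(x)\perp y,u_*$. Then $\alpha^2+\|\psi\|^2=1$, and
$$\alpha(x)=\tfrac12+O(1/R),\qquad\|\psi(x)\|^2=\tfrac34+O(1/R),\qquad\langle\psi(x),\psi(x')\rangle=\tfrac14+O(1/R),\tag{18}$$
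where the last estimate holds for $\angle(x,x')\ge\varrho$.

Since $\sin\vartheta\asymp1/d$, the maps $u$, $\psi$ and $\hat\psi$ are $Cd$-Lipschitz on $\mathcal B$. By (G1) and (16),
$$w(\psi(U_z)),\ w(\hat\psi(U_z))\le CR\sqrt k\le CH/R.\tag{19}$$

By (8), $\|\nabla\vartheta\|\le C/d^2$ almost everywhere on $\mathcal B$. So $\vartheta$ varies by at most $CR/d^3$ on each cap. Since $\vartheta\asymp1/d$,
$$\cot\vartheta(x)=\big(1+O(R/d^2)\big)\cot\vartheta(z)\qquad\text{for }x\in U_z.\tag{20}$$

### Step 2: decomposing the measurements

Let $\Gamma=\sqrt mA$. Apply an orthogonal transformation of $\mathbb R^m=\mathbb R\times\mathbb R\times\mathbb R^{m-2}$, depending only on $\Gamma y$ and $\Gamma u_*$, so that
$$\Gamma y=(\chi_1,0,0),\qquad\Gamma u_*=(\zeta,\chi_2,0).$$
Here $\zeta$ is standard normal, and $\chi_1,\chi_2$ are chi variables with $m$ and $m-1$ degrees of freedom.

The restriction of $\Gamma$ to $\{y,u_*\}^\perp$ is still standard Gaussian and is independent of these variables. Denote its first two rows by $b_1,b_2$ and its remaining block by $B$. Define the Gaussian process $\xi(x)=\langle b_2,\psi(x)\rangle$. Then $\Gamma\widehat{G(x)}/\sin\vartheta(x)=(X(x),Y(x))$, where
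$$X=\chi_1\cot\vartheta+\alpha\zeta+\langle b_1,\psi\rangle,\qquad Y=(\alpha\chi_2+\xi,\ B\psi).$$
Whenever $X(x)>0$, we have $\tan\Theta_{d+1}(x,x_0)=\|Y(x)\|/X(x)$.

Each of the finitely many concentration estimates in Steps 3 and 4 fails with probability at most $Ce^{-cH^2/R^2}$.

### Step 3: the process $\xi$ has a well

By (18), distinct $z,z'\in Z$ satisfy $\mathbb E(\xi(z)-\xi(z'))^2=1+O(1/R)$. Use Sudakov–Fernique to compare with $M$ independent Gaussians of variance $\frac12-O(1/R)$. The expected maximum of $M$ independent standard Gaussians is $(1-o(1))\sqrt{2\log M}$, and $H\ge R^2$. So for large $R$,
$$\mathbb E\min_{z\in Z}\xi(z)\le-0.99H.$$
Let $z^*$ attain this minimum. By concentration,
$$\xi(z^*)\le-0.95H.\tag{21}$$

Next let $\bar\psi=M^{-1}\sum_{z\in Z}\psi(z)$, and consider the vectors
$$\tfrac12(\psi(x)+\psi(z))-\bar\psi,\qquad z\in Z,\ x\in\partial U_z .$$
Each is a linear combination of values of $\psi$ at the $\varrho$-separated points $Z\cup\{x\}$. Its coefficients have sum $0$, sum of squares $1/2$, and sum of absolute values at most $2$. By (18), the Gram matrix of these values is $\frac12I+\frac14\mathbf 1\mathbf 1^{\mathsf T}$, up to entrywise errors $O(1/R)$. Each vector therefore has squared norm $\frac14+O(1/R)$.

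By (19) and (G2), the set of all these vectors has width at most $(2^{-1/2}+O(1/R))H$. Translating by $\bar\psi$ does not change the width. Concentration thus gives
$$\tfrac12(\xi(x)+\xi(z))\ge-0.75H\qquad\text{for all }z\in Z,\ x\in\partial U_z .$$
Combining this with (21),
$$\xi(x)-\xi(z^*)\ge0.4H\qquad\text{for all }x\in\partial U_{z^*}.\tag{22}$$
In the same way, (19), (G2) and concentration give $|\xi|\le CH$ on $\bigcup_zU_z$.

### Step 4: the well survives in $f$

The point $z^*$ depends only on $b_2$, so it is independent of $b_1$ and $B$. By (19), (G3) and concentration, uniformly on $U_{z^*}$,
$$\chi_1,\ \chi_2,\ \|B\hat\psi\|=\sqrt m+O(H/R),\qquad\zeta,\ \langle b_1,\psi\rangle=O(H/R).$$
Now use (16), (18), (20) and $\alpha^2+\|\psi\|^2=1$. On $U_{z^*}$ we obtain
$$X(x)=\chi_1\cot\vartheta(z^*)\Big(1+O\Big(\frac H{R\sqrt m}\Big)\Big)$$
and
$$\|Y(x)\|^2=\alpha^2\chi_2^2+\|B\psi\|^2+2\alpha\chi_2\xi+\xi^2=m+\sqrt m\,\xi(x)+O\Big(\frac{\sqrt m\,H}R\Big).$$
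Both quantities are positive, so $0<\Theta_{d+1}(x,x_0)<\pi/2$ on the cap. Taking logarithms and using $H/\sqrt m\le1/R$,
$$\log\tan^2\Theta_{d+1}(x,x_0)-\log\tan^2\Theta_{d+1}(z^*,x_0)=\frac{\xi(x)-\xi(z^*)+O(H/R)}{\sqrt m}.$$
For large $R$, (22) makes the right side positive on $\partial U_{z^*}$. Hence $\Theta_{d+1}(\cdot,x_0)$ attains its minimum over $U_{z^*}$ at an interior point $x^*$.

For each $x\in U_{z^*}$, positive homogeneity of $G$ gives
$$\min_{t>0}f(tx)=\tfrac12\|AG(x_0)\|^2\sin^2\Theta_{d+1}(x,x_0)>0 .$$
The minimum is attained because the angle is acute. Let $t^*$ attain it for $x=x^*$. Then $t^*x^*$ minimizes $f$ over the cone generated by $U_{z^*}$ and lies in the interior of that cone. It is therefore a local minimizer of $f$ with positive value, and its direction lies in $\mathcal B$.

The total failure probability is at most $2e^{-K}+Ce^{-cH^2/R^2}$. Since $R$ is absolute and $K\ge k\log d$, this has the stated form. ∎

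## References

* **[HV]** P. Hand, V. Voroninski. Global guarantees for enforcing deep generative priors by empirical risk. COLT 2018.
* **[HHHV]** W. Huang, P. Hand, R. Heckel, V. Voroninski. A provably convergent scheme for compressive sensing under random generative priors. J. Fourier Anal. Appl., 2021.
* **[DRZ]** C. Daskalakis, D. Rohatgi, M. Zampetakis. Constant-expansion suffices for compressed sensing with generative priors. NeurIPS 2020.
* **[JLPY]** B. Joshi, X. Li, Y. Plan, Ö. Yilmaz. PLUGIn: A simple algorithm for inverting generative models with recovery guarantees. NeurIPS 2021.
* **[Co]** J. Cocola. Signal recovery with non-expansive generative network priors. NeurIPS 2022.
* **[V]** R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018, Chapters 2, 5, 7 and 8.
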